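\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\I}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}

\begin{document}

\title{Spectral correlator of quasi one-dimensional wires\\ beyond leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the spectral correlator of a closed disordered wire with $N$ channels and length $L$, with and without time-reversal invariance. A duality for the reflection eigenvalues yields the distribution of the modulus of the spectral determinant, and from it an exact formula for the correlator at all $N$, $L$ and energy offsets $\epsilon$. The formula consists of a bulk term, an end term and a remainder. The first two are averages over the Laguerre ensemble. We prove, uniformly in $N$, that the remainder is exponentially small in $L$ and, away from the real axis, in $\sqrt{|\epsilon|}$. The two explicit terms therefore sum all orders in $1/L$ and all non-oscillatory orders in $1/\epsilon$. For thick time-reversal invariant wires a formal saddle-point expansion also gives the first correction to the oscillatory term of Andreev and Altshuler.
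\end{abstract}

\section{Introduction}

The levels of a short chaotic or disordered wire repel like those of a random matrix. In a wire much longer than the localization length most pairs of eigenfunctions do not overlap, and the levels become nearly independent. The simplest measure of this crossover is the two-point correlator $R(\epsilon)$, the real part of a complex correlator $C(\epsilon)$. Here $\epsilon/\pi$ is the energy offset in units of the mean level spacing. For a thick wire the only other parameter is the ratio $\zeta$ of the Heisenberg and diffusion times.

At large $\epsilon$ the non-oscillatory part of $R$ was found by Altshuler and Shklovskii \cite{AS}, and the oscillatory part by Andreev and Altshuler \cite{AA}. Building on work of Dittrich \cite{Dittrich}, Braun, M\"uller and Haake \cite{BMH} derived both parts from periodic orbits, to leading order in $1/\epsilon$. They left the higher orders and localization as open problems.

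Further results come mainly from the nonlinear sigma model \cite{Efetov}. The correction of order $\zeta^{-2}$ is known for $\epsilon\ll\zeta$ \cite{KM}, and so are weak-localization corrections to the non-oscillatory part \cite{KL,SLA}. Altland and Fuchs \cite{AF} treated the crossover numerically for broken time-reversal symmetry. The work closest to ours is that of Micklitz \cite{Micklitz} and of Marinho and Micklitz \cite{MM}, who obtained the term of order $1/L$ for long wires. The latter paper covers time-reversal invariant wires. It uses the zero modes of Khalaf and Ostrovsky \cite{KO}, who related the infinite wire to ensembles with a hard edge. Rigorous results for band matrices include the second moment of the determinant in the crossover \cite{Shcherbina}, the Poisson limit \cite{FZ}, and a construction of the crossover process for complex matrices on a ring \cite{GR}.

In this paper we work with a microscopic model and use no field theory. We obtain three results that are, to our knowledge, new.
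\begin{itemize}
\item[(i)] The identity in law (\ref{law}) for the spectral determinant, and the exact formula (\ref{main}) for the correlator and the number variance. They hold for every length and channel number, in both symmetry classes.
\item[(ii)] The end term in (\ref{main}), and the bounds (\ref{bound1}) and (\ref{bound2}). These show that the bulk and end terms are accurate beyond all orders in $1/L$ and, away from the real axis, in $1/\epsilon$.
\item[(iii)] The correction (\ref{Cosc}) to the oscillatory term of \cite{AA,BMH} for time-reversal invariant wires, at arbitrary $\epsilon/\zeta$.
\end{itemize}

Results (i) and (ii) are proved in sections 2--4. Result (iii) is a formal asymptotic expansion of the same kind as \cite{AA}, and we give no error bound for it. All averages are over disorder, so nothing is proved about an individual chaotic billiard. For $L$ and $\epsilon$ of order one the remainder in (\ref{main}) is a matrix element of an explicit semigroup, which we do not reduce to known functions.

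\section{Two-point correlator and the spectral determinant}

The wire has $N$ right-moving and $N$ left-moving channels coupled by white noise,
\begin{equation}\label{model}
d\psi_+=\I E\psi_+\,dx+dB\,\psi_-,\qquad
d\psi_-=-\I E\psi_-\,dx+dB^\dagger\psi_+,\qquad 0\le x\le L,
\end{equation}
in the Stratonovich sense. With time-reversal invariance ($\beta=1$), $B$ is a Brownian motion in the space of complex symmetric $N\times N$ matrices. Without it ($\beta=2$), $B$ moves in the space of all complex matrices. For each $A$ in this space, $\tr AB^\dagger$ is an isotropic complex Brownian motion with mean square $x\tr AA^\dagger$. Hence
\[
dB\,dB^\dagger=c\,dx,\qquad c=1+\beta(N-1)/2 .
\]
The ends are closed by $\psi_+(0)=\psi_-(0)$ and $\psi_+(L)=U\psi_-(L)$. The matrix $U$ is drawn independently from the circular orthogonal or unitary ensemble.

The backscattering rate is $c$, so the unit of length is of the order of the localization length. The mean level spacing is $\Delta=\pi/NL$. The parameter of \cite{BMH} is the Heisenberg time multiplied by the decay rate of the slowest diffusion mode. Here it equals $\zeta=\pi^2N/cL$, which tends to $2\pi^2/\beta L$ for large $N$.

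Let $\Psi_\pm$ be the matrix solution of (\ref{model}) with $\Psi_\pm(0)=1$. The levels are the zeros of
\[
D(E)=\det\big(\Psi_-(L)-U^\dagger\Psi_+(L)\big),
\]
and $\partial_E\ln D$ is the trace of the resolvent. The noise cancels in the flux balance
\begin{equation}\label{flux}
d\big(\Psi_-^\dagger\Psi_--\Psi_+^\dagger\Psi_+\big)
=2\IM E\,\big(\Psi_-^\dagger\Psi_-+\Psi_+^\dagger\Psi_+\big)\,dx .
\end{equation}
For $\IM E>0$ and $x>0$ the reflection matrix $r=\Psi_+\Psi_-^{-1}$ is therefore a strict contraction. It obeys $dr=2\I Er\,dx+dB-r\,dB^\dagger r$. Converting $d\ln\det\Psi_-$ to It\^o form gives
\begin{equation}\label{X}
\ln D=NL\Big(\frac c2-\I E\Big)+X(E),\qquad
X=\int_0^L\tr(r\,dB^\dagger)+\tr\ln\big(1-U^\dagger r(L)\big).
\end{equation}
Isotropy of $B$ and of the phase of $U$ implies $\langle X(E)\rangle=\langle X(E)X(E')\rangle=0$.

A real shift $E\to E+h$ is absorbed by $dB\to\e^{-2\I hx}dB$ and $U\to\e^{-2\I hL}U$, which preserve the ensemble. For $E,E'$ in the upper half plane the covariance
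\[
F(\kappa)=\big\langle X(E)\overline{X(E')}\big\rangle,\qquad
\kappa=-\frac{2\I\epsilon}{L},\qquad
\epsilon=\frac\pi\Delta\big(E-\overline{E'}\big),
\]
is thus an analytic function of $\kappa$ alone, defined for $\RE\kappa>0$. We shall see that $F(+0)$ is finite, and we put $G(\kappa)=F(+0)-F(\kappa)$.

Finiteness of $F(+0)$ makes $X$ converge in mean square on the real axis, so $G$ extends continuously to $\RE\kappa=0$. On the real axis $\IM\ln D$ is piecewise constant and drops by $\pi$ at each level. The complex correlator, normalized as in \cite{BMH}, and the variance of the number of levels in an interval of length $\epsilon\Delta/\pi$ are therefore
\begin{equation}\label{CG}
C(\epsilon)=\frac{\Delta^2}{2\pi^2}\big\langle X'(E)\overline{X'(E')}\big\rangle
=\frac12\,\partial_\epsilon^2G,\qquad
\Sigma^2(\epsilon)=\frac1{\pi^2}\RE G .
\end{equation}
By analyticity it suffices to find $G$ for real $\kappa>0$. There $2F=\var\ln|D(E)|^2$, with $E=\I a/4$ and $a=\kappa/N$.

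\section{Wires of arbitrary length}

\subsection{Reflection eigenvalues}

At $E=\I a/4$ the wire absorbs. Let $R_i$ be the eigenvalues of $r^\dagger r$ and $\lambda_i=R_i/(1-R_i)$. The $\lambda_i$ form a diffusion process in $x$ with the generator \cite{BPB,BC}
\begin{equation}\label{gen}
\mathcal G=\sum_i\frac1W\,\partial_i\,\lambda_i(1+\lambda_i)\,W\,\partial_i,\qquad
W=\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_i\e^{-a\lambda_i}.
\end{equation}
The normalization is fixed by $\mathcal G\tr\lambda=Nc$ at $\lambda=0$. The process is reversible with respect to the Laguerre measure $\mu\propto W$.

For the moment we start from $\Psi_+(0)=\sqrt{\ell/(1+\ell)}$, so that all $\lambda_i(0)=\ell$. The corresponding determinant $D_\ell$ tends to $D$ as $\ell\to\infty$. By (\ref{flux}) we have $1+\lambda_i\le(1+\ell)\|\Psi_-\|^2$, so all moments of $\lambda$ are finite. The logarithmic derivative of the determinant of the flux matrix in (\ref{flux}) is $a(N+2\tr\lambda)/2$. Integrating it gives
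\[
|\det\Psi_-(L)|^2=\frac{\e^{\kappa L/2}}{(1+\ell)^N}\,
\det\big(1+\lambda(L)\big)\exp\Big(a\int_0^L\tr\lambda\,dx\Big).
\]

Let $s$ be purely imaginary. In terms of hypergeometric functions of matrix argument, the average over $U$ is \cite{FK}
\begin{equation}\label{Uav}
\big\langle|\det(1-U^\dagger r)|^{2s}\big\rangle_U
={}_2F_1(-s,-s;c;R)=\det(1+\lambda)^{-s}\varphi_s(\lambda),
\end{equation}
where $\varphi_s(\lambda)={}_2F_1(-s,c+s;c;-\lambda)$. We thus have
\begin{equation}\label{FKac}
\big\langle|D_\ell|^{2s}\big\rangle
=\e^{s\kappa L/2}(1+\ell)^{-Ns}\,(T_L\varphi_s)(\ell,\dots,\ell).
\end{equation}
Here $T_xu(\lambda)$ is the mean of $u(\lambda(x))\exp(sa\int_0^x\tr\lambda)$ for paths starting at $\lambda$. The generator of $T_x$ is $\mathcal G_s=\mathcal G+sa\tr\lambda$.

\subsection{Duality}

We now trade the singular starting point $\ell=\infty$ for a stationary one. Let $\phi_\nu$ be the zonal ($\beta=1$) or Schur ($\beta=2$) polynomial of the partition $\nu$, normalized by $\phi_\nu(1)=1$. Define $d_\nu$ by $\e^{\tr\lambda}=\sum_\nu d_\nu\phi_\nu(\lambda)$, and put
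\[
n_i=\nu_i-\frac\beta2(i-1),\qquad
p_i^\pm(\nu)=\prod_{j\ne i}\frac{n_i-n_j\pm\beta/2}{n_i-n_j}.
\]
Adding a box to row $i$ gives the partition $\nu+e_i$. The symbol $(b)_\nu$ is defined by $(b)_\emptyset=1$ and $(b)_{\nu+e_i}=(b+n_i)(b)_\nu$.

We split $\mathcal G_s=\mathcal L_-+\mathcal L_0-a\mathcal L_+$ according to the change of degree, with
\[
\mathcal L_-=\sum_i\Big(\lambda_i\partial_i^2+\partial_i
+\beta\sum_{j\ne i}\frac{\lambda_i}{\lambda_i-\lambda_j}\partial_i\Big),\qquad
\mathcal L_+=\sum_i\lambda_i^2\partial_i-s\tr\lambda .
\]
The $\phi_\nu$ are eigenfunctions of $\mathcal L_0$. The known Pieri and binomial formulas \cite{FK,BF} read
\begin{equation}\label{pieri}
\begin{gathered}
\mathcal L_+\phi_\nu=\sum_i(n_i-s)\,p_i^+\phi_{\nu+e_i},\qquad
\mathcal L_-\phi_\nu=\sum_i(n_i+c-1)^2p_i^-\phi_{\nu-e_i},\\
d_{\nu+e_i}\,(n_i+c)\,p_i^-(\nu+e_i)=d_\nu\,p_i^+(\nu).
\end{gathered}
\end{equation}

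Consider the entire function
\[
\mathcal K(\lambda,\lambda')=\sum_\nu\frac{(-s)_\nu}{(c)_\nu}\,
(-a)^{|\nu|}d_\nu\,\phi_\nu(\lambda)\phi_\nu(\lambda').
\]
Let primed operators act on $\lambda'$. By (\ref{pieri}), $\mathcal L_-\mathcal K$ and $-a\mathcal L_+'\mathcal K$ are both equal to
\[
\sum_{\nu,i}\frac{(-s)_\nu}{(c)_\nu}(-a)^{|\nu|+1}d_\nu\,(n_i-s)\,p_i^+\,
\phi_\nu(\lambda)\phi_{\nu+e_i}(\lambda').
\]
The same holds with $\lambda$ and $\lambda'$ interchanged, and $\mathcal L_0\mathcal K=\mathcal L_0'\mathcal K$. Hence $\mathcal G_s\mathcal K=\mathcal G_s'\mathcal K$.

To pass from generators to semigroups we need bounds on $\mathcal K$. Let $Z$ be a real $N\times(N+1)$ matrix for $\beta=1$, or a complex $N\times N$ matrix for $\beta=2$, with density $\propto\exp(-\tr ZZ^\dagger)$. The eigenvalues of $ZZ^\dagger$ have the law of $a\lambda$ under $\mu$. Thus
\[
g(s)=\langle\det(a\lambda)^s\rangle_\mu
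=\prod_{j=0}^{N-1}\frac{\Gamma(1+s+j\beta/2)}{\Gamma(1+j\beta/2)}\ne0 .
\]
For a fixed matrix $M$, the non-central Wishart determinant $\det[(Z+M)(Z+M)^\dagger]$ has the $s$th moment $g(s)\,{}_1F_1(-s;c;-MM^\dagger)$ \cite{Muirhead}. Choose $M=\sqrt a\,\lambda^{1/2}O\lambda'^{1/2}$, with a zero column appended for $\beta=1$. The Haar average over orthogonal or unitary $O$ turns $\phi_\nu(MM^\dagger)$ into $a^{|\nu|}\phi_\nu(\lambda)\phi_\nu(\lambda')$. Therefore
\begin{equation}\label{wishart}
\mathcal K(\lambda,\lambda')=g(s)^{-1}
\big\langle\det[(Z+M)(Z+M)^\dagger]^s\big\rangle_{Z,O}.
\end{equation}

The right-hand side is the Gaussian convolution of a function of modulus one. So $\mathcal K$ is bounded, and its derivatives in $\sqrt{\lambda_i}$ and $\sqrt{\lambda_i'}$ are polynomially bounded. In these variables $\mathcal K$ is even and symmetric, so the singular terms of $\mathcal G_s\mathcal K$ are divided differences of first derivatives. Hence $\mathcal G_s\mathcal K$ is polynomially bounded as well. It\^o's formula now gives $(\partial_x-\partial_{x'})T_xT'_{x'}\mathcal K=0$, and so
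\begin{equation}\label{dual}
T_L\mathcal K=T'_L\mathcal K .
\end{equation}

The kernel has two further properties:
\begin{equation}\label{two}
\varphi_s(\lambda)=\frac{\langle\det(a\lambda')^s\,\mathcal K(\lambda,\lambda')\rangle_{\mu'}}{g(s)},\qquad
\lim_{\ell\to\infty}\frac{\mathcal K((\ell,\dots,\ell),\lambda')}{(1+\ell)^{Ns}}
=\frac{\det(a\lambda')^s}{g(s)} .
\end{equation}
The first is the Laplace transform that leads from ${}_1F_1$ to ${}_2F_1$ \cite{Muirhead}. Term by term it is the formula $\langle\det(a\lambda)^s\phi_\nu(a\lambda)\rangle_\mu=g(s)(c+s)_\nu$. The second follows from (\ref{wishart}) by bounded convergence.

\subsection{Distribution of the determinant and the correlator}

We insert the first of equations (\ref{two}) into (\ref{FKac}), move $T_L$ to the primed variable by (\ref{dual}), and let $\ell\to\infty$. The result is
\[
g(s)^2\big\langle|D|^{2s}\big\rangle
=\e^{s\kappa L/2}\big\langle\det(a\lambda)^s\;T_L\det(a\lambda)^s\big\rangle_\mu .
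\]
Both sides are characteristic functions. Let $\lambda(x)$ now be the \emph{stationary} process (\ref{gen}), and write $Y(x)=\ln\det a\lambda(x)$. Let $Y',Y''$ be copies of $Y(0)$, independent of each other and of $D$. We have proved, for all $N$, $L$ and $\kappa>0$, that
\begin{equation}\label{law}
\boxed{\;\ln|D|^2+Y'+Y''\;\overset{\rm law}{=}\;
Y(0)+Y(L)+\frac{\kappa L}2+a\int_0^L\tr\lambda(x)\,dx\;}
\end{equation}
In spirit this resembles Bougerol's identity and the matrix identities for exponential functionals in \cite{Bougerol,GT}. At $L=0$ it returns the known moments $g(2s)/g(s)^2$ of the circular ensembles.

To take the variance we put $H=-\mathcal G$, $\mathcal M=1-\e^{-LH}$ and $h=\ln\det(1+\lambda)$. From (\ref{gen}),
\[
Hh=a\tr\lambda-Nc,\qquad \langle hHh\rangle_\mu=\langle\tr R\rangle_\mu .
\]
Up to a constant, the last term of (\ref{law}) is $J=\int_0^L(Hh)(\lambda(x))\,dx$. Stationarity and reversibility give
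\begin{align*}
\var\big(Y(0)+Y(L)\big)&=4\var Y-2\langle Y\mathcal MY\rangle_\mu,\\
\operatorname{cov}\big(Y(0),J\big)=\operatorname{cov}\big(Y(L),J\big)&=\langle Y\mathcal Mh\rangle_\mu,\\
\var J&=2L\langle hHh\rangle_\mu-2\langle h\mathcal Mh\rangle_\mu .
\end{align*}
The left-hand side of (\ref{law}) has variance $2F+2\var Y$. Therefore
\[
F=\var Y+L\langle\tr R\rangle_\mu-\big\langle(h-Y)\mathcal M(h-Y)\big\rangle_\mu .
\]

In the variables $y_i=\kappa\lambda_i$ the measure no longer depends on $\kappa$:
\[
\mu(dy)\propto\prod_{i<j}|y_i-y_j|^\beta\prod_i\e^{-y_i/N}dy_i .
\]
The operator $H=H_\kappa$ belongs to the form
\[
\mathcal E_\kappa(u,v)=\langle\Gamma_\kappa(u,v)\rangle_\mu,\qquad
\Gamma_\kappa(u,v)=\sum_iy_i(y_i+\kappa)\,\partial_iu\,\partial_iv .
\]
We introduce
\[
t_i=\frac{\kappa}{y_i+\kappa},\qquad S=\sum_it_i,\qquad
f=\sum_i\ln\Big(1+\frac\kappa{y_i}\Big)-\Big\langle\sum_i\ln\Big(1+\frac\kappa{y_i}\Big)\Big\rangle_\mu .
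\]
Then $\tr R=N-S$, and $h-Y$ differs from $f$ by a constant. Since $\langle S\rangle_\mu$ and $\langle f^2\rangle_\mu$ vanish as $\kappa\to0$, we find $F(+0)=\var Y+NL$. This leads to our main formula,
\begin{equation}\label{main}
\boxed{\;G=L\,G_1+G_0-\delta G,\quad
G_1=\langle S\rangle_\mu,\quad
G_0=\langle f^2\rangle_\mu,\quad
\delta G=\big\langle f\,\e^{-LH_\kappa}f\big\rangle_\mu\;}
\end{equation}

For $\RE\kappa>0$ the forms $\mathcal E_\kappa$ are closed and sectorial on a common domain, so $\e^{-LH_\kappa}$ is analytic in $\kappa$ \cite{Kato}. Formula (\ref{main}) thus holds in the whole half plane, with no complex conjugation on $f$. Its boundary values give real $\epsilon$.

For real $\kappa$ we have $\sum_i\ln(1+\kappa/y_i)=-\ln\det r^\dagger r$. The level correlations of the closed wire are thus determined by the mean reflectance of a semi-infinite absorbing wire and by the length autocorrelation of its reflection determinant.

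\section{Long wires and large energy offsets}

\subsection{Bulk vs end contributions}

The bulk term $LG_1$ and the end term $G_0$ involve only the one- and two-point functions of the Laguerre ensemble. We now show that little is left for $\delta G$. In this section all averages and norms refer to $\mu$, and we write $\Gamma_\kappa(u)=\Gamma_\kappa(u,u)$ and likewise $\mathcal E_\kappa(u)$.

In the variables $\eta_i=\sqrt{y_i}$, ordered increasingly, $\mu$ has density $\e^{-V}$ with
\[
V=\sum_i\Big(\frac{\eta_i^2}N-\ln\eta_i\Big)-\beta\sum_{i<j}\ln(\eta_j^2-\eta_i^2).
\]
A pair $i,j$ contributes $\beta\sum_\pm(v_i\pm v_j)^2/(\eta_i\pm\eta_j)^2$ to the Hessian form. This is at least $2\beta(v_i^2+v_j^2)/(\eta_i+\eta_j)^2$. Hence $V''$ is bounded below by the diagonal matrix with entries
\[
\frac1{\eta_i^2}+\sum_{j\ne i}\frac{2\beta}{(\eta_i+\eta_j)^2}
\;\ge\;\max\Big(\frac1{y_i},\ \frac{2\beta S}{y_i+\kappa}\Big),\qquad\kappa>0 .
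\]
For the second bound we used $\beta\le2$ and $\kappa(\eta_i+\eta_j)^2\le(y_i+\kappa)(y_j+\kappa)$. The Brascamp--Lieb inequality \cite{BL} states that $\var u\le\langle\nabla u\cdot(V'')^{-1}\nabla u\rangle$. It yields
\begin{equation}\label{poincare}
\var u\le4\,\mathcal E_0(u),\qquad
\var u\le2\big\langle\Gamma_\kappa(u)/S\big\rangle .
\end{equation}

We also need the size of $S$ for $\kappa>0$. Integration by parts with the vector field $\Phi(S)\sum_i(1-t_i)\partial_i$, which has no flux through $y_i=0$, gives
\begin{equation}\label{loop}
\Big\langle\Phi(S)\Big[\frac\beta2S^2+\Big(1-\frac\beta2\Big)\sum_it_i^2+\frac{\kappa S}N-\kappa\Big]\Big\rangle
=\Big\langle\Phi'(S)\sum_it_i^2(1-t_i)\Big\rangle .
\end{equation}
With $\Phi=1$ we obtain $\langle\sum t_i^2\rangle\le\kappa$ and $\langle S^2\rangle\le2\kappa$. Hence also $\langle\sum t_i^2\rangle\le\langle S\rangle\le\sqrt{2\kappa}$.

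Now let $\RE\kappa>0$. Then $\RE\mathcal E_\kappa(\bar u,u)\ge\mathcal E_0(\bar u,u)$. By (\ref{poincare}) the norm of $\e^{-LH_\kappa}$ on functions of zero mean is at most $\e^{-L/4}$. Applied to $f$, the same inequality gives $\|f\|_2^2\le4\langle\sum|t_i|^2\rangle$. Since $|t_i(\kappa)|^2\le2t_i(|\kappa|)^2$, we conclude that
\begin{equation}\label{bound1}
\boxed{\;|\delta G|\le8\min\big(|\kappa|,\sqrt{2|\kappa|}\big)\,\e^{-L/4}\;}
\end{equation}

This holds for all $N$ and $L$, and by continuity also for real $\epsilon$. The number variance is therefore $\pi^{-2}\RE(LG_1+G_0)$ up to an exponentially small error. For the correlator, Cauchy's estimate gives
\begin{equation}\label{Clong}
C=-\frac2L\,G_1''(\kappa)-\frac2{L^2}\,G_0''(\kappa)
+O\Big(\frac{|\kappa|\,\e^{-L/4}}{L^2(\RE\kappa)^2}\Big),
\end{equation}
with an absolute constant. An exponentially small energy smoothing suffices to make the error negligible. At fixed $\kappa$ the expansion in $1/L$ thus terminates at second order.

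\subsection{All orders in $1/\epsilon$}

The remainder is also small at fixed length when $\kappa$ is large. Take first $16\le\kappa\le N^2$. With $\Phi=\e^{-S}$, equation (\ref{loop}) implies
\[
\big\langle\e^{-S}(\kappa-\sqrt\kappa\,S-S^2-S)\big\rangle\le0 .
\]
For $S\le\sqrt\kappa/2$ the bracket is at least $\kappa/8$. For larger $S$ the integrand is at least $-4S^2\e^{-S}\ge-\kappa\e^{-\sqrt\kappa/2}$. Hence the event $\Omega=\{S\le s_0\}$, with $s_0=\sqrt\kappa/4$, has probability at most $8\e^{-\sqrt\kappa/4}$.

Let $\chi(S)$ rise linearly from $0$ at $s_0/2$ to $1$ at $s_0$, and be constant elsewhere. Since $\Gamma_\kappa(S)=\sum t_i^2(1-t_i)\le S$, we have $\Gamma_\kappa(\chi)\le4\cdot1_\Omega$. We apply the second inequality (\ref{poincare}) to $u\chi$ and use $\var u\le2\var(u\chi)+2\langle u^21_\Omega\rangle$. This gives a weak Poincar\'e inequality in the sense of \cite{RW},
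\[
\var u\le\frac{64}{\sqrt\kappa}\,\mathcal E_\kappa(u)+66\,\langle u^21_\Omega\rangle
\le\frac{64}{\sqrt\kappa}\,\mathcal E_\kappa(u)+200\,\e^{-\sqrt\kappa/8}\|u\|_4^2 .
\]

Choose $u=\e^{-xH}f$. Then $\|u\|_4\le\|f\|_4$ and $\partial_x\|u\|_2^2=-2\mathcal E_\kappa(u)$. At $x=L/2$ we have $\|u\|_2^2=\delta G$, so integration gives
\[
\delta G\le\|f\|_2^2\,\e^{-L\sqrt\kappa/64}+200\,\e^{-\sqrt\kappa/8}\|f\|_4^2 .
\]
The first inequality (\ref{poincare}), applied to $f^2$, gives $\|f\|_4^4\le\|f\|_2^4+16\|f\|_4^2\|S\|_2$. Thus $\|f\|_4^2=O(\sqrt\kappa)$.

For complex $\kappa$ we use the two-constants theorem in the right half disc of radius $2|\kappa|$. There (\ref{bound1}) holds throughout, and the bound just derived holds on the segment $[|\kappa|/2,|\kappa|]$. For $|\arg\kappa|\le\vartheta<\pi/2$ the harmonic measure of this segment, seen from $\kappa$, is bounded below. We obtain
\begin{equation}\label{bound2}
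\boxed{\;|\delta G|\le A_1\sqrt{|\kappa|}\,\exp\big(-A_2\min(1,L)\sqrt{|\kappa|}\big),\qquad|\kappa|\le N^2\;}
\end{equation}
with positive constants that depend only on $\vartheta$. For $|\kappa|<32$ this already follows from (\ref{bound1}).

In a thick wire of any fixed length, the complete power series of the correlator at large $\epsilon$ is therefore that of the first two terms in (\ref{Clong}). The real axis is excluded here; the oscillations there are the subject of section 5.

\subsection{Thick wires and level repulsion}

For $N\to\infty$ the $y_i$ converge to the hard-edge process. The averages $G_1$ and $G_0$ converge too. Indeed, the mean number of points below $y$ is at most $2\sqrt{2y}$, and $\|S\|_2$ and $\|f\|_4$ are bounded uniformly in $N$.

For $\beta=1$ the hard-edge correlations \cite{Verb} can be written in terms of $\xi=\sqrt{8y}$ and
\[
\Pi(\xi,\xi')=1-\int_0^1\big[\xi'J_1(q\xi')J_0(q\xi)-\xi J_1(q\xi)J_0(q\xi')\big]\,dq .
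\]
The density is $\rho_1=\frac\xi2(J_0^2+J_1^2)-\frac12J_0J_1$. For $\xi<\xi'$ the connected two-point function is $\frac14(\Pi_\xi\Pi_{\xi'}-\Pi\,\Pi_{\xi\xi'})$, where subscripts denote derivatives. With $k=\sqrt{\kappa/2}$ and $l(\xi)=\ln(1+16k^2/\xi^2)$ we get
\begin{align}
G_1&=8k^2(I_0K_0+I_1K_1)-2k\,I_1K_0,\label{G1}\\
G_0&=\int_0^\infty\rho_1l^2\,d\xi
+\frac12\iint_{\xi<\xi'}l(\xi)\,l(\xi')\big(\Pi_\xi\Pi_{\xi'}-\Pi\,\Pi_{\xi\xi'}\big)\,d\xi\,d\xi' .\label{G0}
\end{align}
The modified Bessel functions have the argument $4k$. The first term of (\ref{Clong}) becomes $32I_1K_1/[L(4k)^2]$. This is the result of Marinho and Micklitz \cite{MM}, now derived without the sigma model. Equation (\ref{G0}) supplies the only power correction to it.

The end term has a simple meaning at small $\kappa$. Fix $N$ and take either $\beta$. The smallest $y_i$ is exponentially distributed with unit mean, as a shift of all $y_i$ shows. The pair density is bounded by $|y-y'|$ times an exponentially decaying function. The density is therefore $1-y+O(y^2)$, and
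\[
G_1''=-\frac1\kappa-2\ln\kappa+O(1),\qquad
G_0=\frac{\pi^2}3\kappa-\kappa^2\ln^2\kappa+O(\kappa^2\ln\kappa).
\]
The linear term in $G_0$ comes from $\int_0^\infty\ln^2(1+\kappa/y)\,dy$, and the next term from the subtracted mean. The expansion holds in sectors and may be differentiated.

Put $L_M=2\ln(1/|\kappa|)$. For $|\arg\kappa|\le\vartheta$ and $1\le L_M\le L/2$, equation (\ref{Clong}) gives
\begin{equation}\label{mott}
1+C(\epsilon)=\frac\I\epsilon+\Big(1-\frac{L_M}L\Big)^2+O\Big(\frac1L\Big),
\end{equation}
with a constant that depends on $N$ and $\vartheta$. The pole is the correlation of a level with itself. The square is the probability that two points placed at random in the wire are farther apart than $L_M$. This confirms Mott's picture, in which nearly degenerate states repel unless they are separated by that length \cite{Mott}. The bulk term gives only the part linear in $L_M/L$, and the end term completes the square.

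\section{Oscillations in time reversal invariant wires}

We finally turn to the oscillations on the real axis, for $\beta=1$ and $N\to\infty$. We let $\epsilon\to\infty$ at fixed
\[
z=kL,\qquad z^2=-\I\epsilon L=-2\pi^2\I\epsilon/\zeta ,
\]
so that $1/k=\I z/\epsilon$ is the small parameter. The continuum limit and the expansions in this section are formal.

\subsection{Continuum limit}

In the variables $R_i$ the part of $\mathcal G$ that lowers the degree is again $\mathcal L_-$. The raising part is its image under $R_i\to1/R_i$. The diagonal part is fixed by the fact that the noise leaves $R=1$ invariant. The moments $m_\nu(x)=\langle\phi_\nu(R(x))\rangle$ of the closed wire thus obey a multichannel form of Berezinskii's equations \cite{Ber},
\[
\partial_xm_\nu=\sum_i\big[n_i^2p_i^+(m_{\nu+e_i}-m_\nu)
+(n_i+c-1)^2p_i^-(m_{\nu-e_i}-m_\nu)\big]-a|\nu|m_\nu ,
\]
with $m_\nu(0)=1$.

By (\ref{X}) and (\ref{Uav}),
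\[
F=\int_0^L\langle\tr R\rangle\,dx+\sum_{\nu\ne\emptyset}w_\nu m_\nu(L),\qquad
w_\nu=\lim_{s\to0}\frac{d_\nu(-s)_\nu^2}{s^2(c)_\nu}.
\]
By (\ref{pieri}) these weights are in detailed balance with the jump rates. Only the jump to the empty partition survives in the sum, and it contributes $N-\langle\tr R\rangle$ to $\partial_LF$. Hence $\partial_LG=a\sum_\nu|\nu|w_\nu m_\nu(L)$.

The weight $w_\nu$ vanishes unless $\nu$ consists of at most two rows and one column. Let the rows have lengths $Nv_{1,2}/2$ and the column length $Nu$. The rates tend to $N^2v_i(1+v_i)/4$ and $N^2u(1-u)/2$. The weights tend to Efetov's measure \cite{Efetov,Ha},
\[
\varrho=\frac{u(1-u)\,|v_1-v_2|}{2\prod_i\sqrt{v_i(1+v_i)}\,(v_i+u)^2},\qquad v_i>0,\quad0<u<1 .
\]
With $\tau=(v_1+v_2)/2+u$ we arrive at
\begin{equation}\label{cont}
\begin{gathered}
\partial_LG=\kappa\int\varrho\,\tau\,m(L),\qquad
\partial_xm=(\mathcal Q-\kappa\tau)m,\qquad m(0)=1,\\
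\mathcal Q=\varrho^{-1}\Big[\sum_i\partial_{v_i}v_i(1+v_i)\varrho\,\partial_{v_i}
+\tfrac12\partial_uu(1-u)\varrho\,\partial_u\Big].
\end{gathered}
\end{equation}
This $\mathcal Q$ is the radial Laplacian of the sigma model. The marginal of $\varrho$ in $\tau$ is $K(\tau)/\tau^2$, where $K=2\tau-2\tau^2+\dots$ is the GOE form factor.

For large $k$ the integral is dominated by two points, as in \cite{AA}. The origin gives the non-oscillatory part, and the point $v_i=0$, $u=1$ gives the oscillatory part. At the second point the problem will separate into a $v$ sector and a $u$ sector. Their operators are the two parts of $\mathcal Q$ with $\varrho$ replaced by
\[
\varrho_v=\frac{|v_1-v_2|}{\prod_i\sqrt{v_i(1+v_i)}},\qquad\varrho_u=u(1-u).
\]

In all three cases there is a variable $t\sim1/k$ and a companion $p\sim1/k^2$. Writing $\mathcal Q(tp)=t\mathcal Qp+p\mathcal Qt+2\Gamma(t,p)$, direct differentiation gives
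\[
\mathcal Qt=\delta_0+\delta_1t,\quad\mathcal Qp=nt+\dots,\quad
\Gamma(t,t)=\tfrac12(t+p),\quad\Gamma(t,p)=p+\dots,
\]
with the following entries.
\[
\begin{array}{lccrrr}
&t&p&\delta_0&\delta_1&n\\\hline
\text{origin}&\tau&\frac12(v_1^2+v_2^2)-u^2&0&0&1\\
v\text{ sector}&\frac12(v_1+v_2)&\frac12(v_1^2+v_2^2)&1&2&5\\
u\text{ sector}&1-u&-(1-u)^2&1&-2&-3
\end{array}
\]

To relative order $1/k$, the equation $\partial_xm=(\mathcal Q-\kappa t)m$ is solved by
\[
m=\e^{-bt}\,(\cosh kx)^{-2\delta_0}\Big(1+b_2p+b_1t+\delta_0\int_0^xb_1\Big).
\]
The coefficients vanish at $x=0$ and satisfy
\[
b'=\kappa-\tfrac12b^2,\qquad b_2'=\tfrac12b^2-2bb_2,\qquad b_1'=-bb_1+nb_2-\delta_1b .
\]
At $x=L$ they are
\[
b=2k\tanh z,\qquad b_2=k\,\frac{\sinh4z-4z}{16\cosh^4z},\qquad
b_1=n\,\frac{\sinh^2z-z\tanh z}{4\cosh^2z}-\delta_1\tanh^2z .
\]

\subsection{Non-oscillatory part}

Near the origin the marginal of $\varrho$ is $2/\tau-2+\dots$. Since $\mathcal Q$ is symmetric and $\mathcal Q\tau=0$, the marginal of $\varrho\,\Gamma(\tau,\tau)$ is constant, and it equals $1$. The marginal of $\varrho\,p$ is therefore $2\tau+\dots$. Equation (\ref{cont}) gives
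\[
\partial_LG_\parallel=\kappa\Big(\frac2b+\frac{2b_1-2}{b^2}+\frac{4b_2}{b^3}\Big)
=2k\coth z-\frac14-\frac3{4\sinh^2z}-\frac{z\cosh z}{4\sinh^3z}.
\]
For large $z$ this tends to $2k-\frac14$, in agreement with (\ref{G1}). We integrate over $L$ and fix the constant by the GOE limit $z\to0$. Then (\ref{CG}) yields
\begin{equation}\label{Cpar}
C_\parallel=\partial_\epsilon^2\Big[\ln(z\sinh z)
+\frac{\I}{16\epsilon}\Big(7z\coth z+\frac{z^2}{\sinh^2z}\Big)+\dots\Big],
\end{equation}
with derivatives taken at fixed $L$. The first term is the result of \cite{AS,BMH}. The second is the weak-localization correction \cite{KL,SLA}, evaluated for a wire with closed ends.

\subsection{Oscillatory part}

Let $t_v$ and $t_u$ be the variables $t$ of the two sectors, so that $\tau=1+t_v-t_u$. The $u$ sector thus has $\kappa\to-\kappa$, that is, $k\to\I k$. We write $\varrho=\frac12\varrho_v\varrho_uj^2$ with
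\[
j=\prod_i(v_i+u)^{-1}=1-2(t_v-t_u)+\dots .
\]
Conjugation with $j$ turns $\mathcal Q$ into $\mathcal Q_v+\mathcal Q_u$ plus the potential $-j^{-1}(\mathcal Q_v+\mathcal Q_u)j$. This potential vanishes at $t_v=t_u=0$, because $\delta_0=1$ in both sectors. It first matters at relative order $L/k=z/k^2$, and we drop it.

The marginals of $\varrho_v$ and $\varrho_u$ are $8t(1-t+\dots)$ and $t(1-t)$. With the weight $\e^{-bt}$, the means of $t$ and $p$ are $2/b$ and $2n/b^2$. The relative correction to $\int\varrho\,m$ in a sector is then
\[
\frac{2nb_2}{b^2}+\frac{2b_1-2}b+\int_0^Lb_1
=\frac n{8k}\Big(\coth z-\frac z{\sinh^2z}+2z\Big)-\delta_1L-\frac{\coth z}k .
\]
Inserting the entries of the table, we find the two partition functions
\begin{align*}
Z_v&=\frac2{k^2\sinh^2z}\Big(1-\frac{3\coth z}{8k}-\frac{5L}{8\sinh^2z}-\frac{3L}4\Big),\\
Z_u&=\frac1{4k^2\sin^2z}\Big(1+\frac{11\cot z}{8k}-\frac{3L}{8\sin^2z}+\frac{5L}4\Big).
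\end{align*}

After the conjugation, one end of the wire carries the factor $j$ and the other $\tau j$. At either end the mean of $t_v-t_u$ is $d=(\coth z+\cot z)/k$. Therefore
\[
\partial_LG_\times=\tfrac12\kappa\,\e^{-\kappa L}Z_vZ_u\,(1-3d).
\]
The logarithmic derivative of $\e^{-\kappa L}Z_vZ_u$ with respect to $L$ is $-\kappa(1+d+\dots)$. Integration thus gives
\[
G_\times=-\tfrac12\,\e^{2\I\epsilon}Z_vZ_u\,(1-4d).
\]
When we take $\frac12\partial_\epsilon^2$, the derivative of the amplitude adds the relative correction $\I(2+z\coth z+z\cot z)/\epsilon$. Collecting all terms we obtain
\begin{equation}\label{Cosc}
\boxed{\;
\begin{aligned}
C_\times={}&\frac{\e^{2\I\epsilon}}{2\epsilon^4}\,\frac{z^4}{\sinh^2z\,\sin^2z}
\Big[1+\frac{\I\,\Theta(z)}{8\epsilon}+O(\epsilon^{-2})\Big],\\
\Theta(z)={}&16+4z^2-27z\coth z-13z\cot z-\frac{5z^2}{\sinh^2z}-\frac{3z^2}{\sin^2z}
\end{aligned}\;}
\end{equation}

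The prefactor equals
\[
\frac{8\pi^4\,\e^{2\I\epsilon}}
{\epsilon^2\zeta^2\big(\cosh2\pi\sqrt{\epsilon/\zeta}-\cos2\pi\sqrt{\epsilon/\zeta}\big)^2},
\]
which is the result of \cite{AA,BMH}. The correction can be tested through its expansion $\Theta=-32+\frac{16}{45}z^4+\dots$. The constant reproduces the GOE series $\e^{2\I\epsilon}(1-4\I/\epsilon)/2\epsilon^4$. The terms in $z^2$ cancel, as they must, since there is no correction of order $1/\zeta$ for $\epsilon\ll\zeta$. The terms in $z^4$ reproduce both leading oscillatory orders of the Kravtsov--Mirlin correction $(L^2/180)\,\partial_\epsilon^2[\epsilon^2(1+C)]$ \cite{KM}.

For $\epsilon\gg\zeta\gg1$ the term $4z^2$ dominates $\Theta$ and contributes $L/2=\pi^2/\zeta$ to the bracket in (\ref{Cosc}). The relative error of the leading-order formula therefore does not decay as the energy offset grows. In this regime the oscillations are stronger than that formula predicts, by the factor $1+\pi^2/\zeta+\dots$.

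\end{document}
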